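\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^{2}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
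\newcommand{\wv}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Backward Stochastic Differential Equations with Linear Rough Drifts:\\ A Short Proof by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liang and Tang that a multidimensional backward stochastic differential equation (BSDE) with a Lipschitz generator, a square-integrable terminal value and a random linear rough drift is well posed. The main observation is that pairing a stochastic controlled rough path with a square-integrable random variable produces a deterministic controlled rough path. Young's inequality for finite Riemann sums then constructs and bounds the rough stochastic integral, with no stochastic sewing lemma and no martingale decomposition. Existence, uniqueness, the a priori bound and the continuity of the solution map all follow from one inequality for a Picard map on the whole time interval.
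\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{MSC2020 subject classifications}: 60L20, 60H10.}}

\section{Introduction}\label{S1}

Young \cite{Y} defined the integral $\int U\,dX$ for paths of finite $q$- and $p$-variation with $\frac1p+\frac1q>1$. Lyons \cite{Ly} passed this threshold by enhancing $X$ to a rough path $\bX=(X,\XX)$, and Gubinelli \cite{Gu} identified the natural integrands: the paths $U$ for which the remainder $R^U_{s,t}=\delta U_{s,t}-U'_s\delta X_{s,t}$ is regular enough. An integrand with a martingale component generally fails this condition. Friz, Hocquet and L\^e \cite{FHL} therefore impose it only on the conditional remainder $\E_sR^U_{s,t}$, and integrate such \emph{stochastic controlled rough paths} by means of L\^e's stochastic sewing lemma \cite{Le1}.

BSDEs with a rough drift were introduced by Diehl and Friz \cite{DF}, who solved scalar equations by a flow transformation. Diehl and Zhang \cite{DZ} gave a fixed-point proof in the Young regime. Liang and Tang \cite{LT} proved the well-posedness of the multidimensional equation
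\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^T f_r(Y_r,Z_r)\,dr+\int_t^T(G_rY_r+H_r)\,d\bX_r-\int_t^TZ_r\,dW_r,\quad t\in[0,T],
\end{equation}
with random coefficients $G,H$ and a square-integrable terminal value. They split the integrand into a martingale and a controlled path, using a decomposition theorem from \cite{Le2}. The two parts are integrated by two different sewing lemmas, and the norms and distances induced by the splitting are compared with the original ones. A local contraction and a separate stability argument complete their proof.

Other tools have since been brought to such equations. Allan and Pieper \cite{AP} prove a stochastic sewing lemma with several controls, which gives the integral without the splitting. Friz, Song, Zhang and Zhang \cite{FSZZ} treat nonlinear rough BSDEs with bounded solutions. They replace stochastic sewing by the martingale transform estimates of Friz and Zorin-Kranich \cite{FZK}. Friz, Horst, Theodorakopoulos and Zhang \cite[Theorem 3.16]{FHTZ} solve affine equations whose coefficients may have unbounded remainders, by a local contraction in a weighted norm like that of \cite{LT}.

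The purpose of this paper is to show that the theorem of Liang and Tang needs no stochastic sewing, no splitting and no martingale transform estimate. The obstacle to ordinary sewing is that $R^U$ has only finite $p$-variation in $L^2(\Omega)$, and $\frac1p+\frac1p\le1$. We remove it by testing. If $\eta\in L^2(\Omega)$ and $\eta_t:=\E_t\eta$, then
\begin{equation}\label{idea}
\E\big[\eta R^U_{s,t}\big]=\E\big[\eta\,\E_sR^U_{s,t}\big]+\E\big[\delta\eta_{s,t}\,\delta U_{s,t}\big].
\end{equation}
The martingale $(\eta_t)$ has $2$-variation at most $\|\eta\|_2$ in $L^2(\Omega)$, so both terms on the right have finite $\frac p2$-variation. Thus $t\mapsto\E[\eta U_t]$ is an ordinary controlled rough path, with bounds that are uniform over $\|\eta\|_2\le1$. The supremum over $\eta$ turns Young's deterministic estimate into the required $L^2$ estimate. This leads to the following result, which is \cite[Theorem 1.1]{LT}.

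\begin{theorem}\label{main}
Let $p\in[2,3)$, let $\bX$ be a two-step $p$-rough path, and let $\xi\in L^2(\Omega,\cF_T)$. Let $(G,G')$ and $(H,H')$ be stochastic controlled rough paths of finite $(p,p)$-variation in $L^\infty$ and in $L^2$, respectively. Let $f$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $f(0,0)$ square-integrable. Then \eqref{rbsde} has exactly one solution (Theorem \ref{eu}), and it depends continuously on $(\xi,f,G,G',H,H',\bX)$ (Theorem \ref{cont}).
\end{theorem}

The hypotheses, the uniqueness class and the topologies are those of \cite{LT}, apart from one misprinted sign (Remark \ref{sign}). Besides \eqref{idea}, two devices shorten the proof. The classical theorem of Pardoux and Peng \cite{PP} removes $Z$ from the fixed-point problem. Also, each estimate is proved only once, for a difference, so that a single inequality (Proposition \ref{key}) gives every assertion of the theorem.

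Several ingredients are borrowed. The setting, the product formula, and the Picard iteration with a small weight on the derivative come from \cite{LT}. Geometric weights in time are a discrete form of Bielecki's norm \cite{Bi}, and absorbing an additive term into the unknown is routine for BSDEs. Estimation through linear functionals is the idea behind semivariation and the Pettis integral \cite{DU}. To our knowledge, its use through \eqref{idea} in place of stochastic sewing is new.

Section \ref{S2} fixes the notation. Section \ref{S3} constructs the integral and the product, and Section \ref{S4} proves Theorem \ref{main}. Appendix \ref{SA} states the classical result on BSDEs that we use.

\section{Preliminaries}\label{S2}

The horizon $T>0$ and the exponent $p\in[2,3)$ are fixed. The letter $J$ denotes a compact subinterval of $[0,T]$, and is omitted when $J=[0,T]$. Vectors, matrices and tensors carry Euclidean norms. The constant in $a\lesssim b$ depends only on the dimensions, the variation exponents and any parameters shown as subscripts. When two sets of objects are compared, the second carries a bar, and we put $\Delta Y:=Y-\bar Y$, $\Delta f:=f-\bar f$, and so on.

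\subsection{Variation norms and rough paths}

For a path $Y$, a two-parameter function $A$, times $s\le u\le t$ and a partition $\pi$, put
\[
\delta Y_{s,t}:=Y_t-Y_s,\qquad \delta A_{s,u,t}:=A_{s,t}-A_{s,u}-A_{u,t},\qquad A(\pi):=\sum_{[u,v]\in\pi}A_{u,v}.
\]
For $q\ge1$ let $[A]_{q;J}:=\sup_\pi\big(\sum_{[u,v]\in\pi}|A_{u,v}|^q\big)^{1/q}$, where $\pi$ runs over the partitions of $J$. This quantity is nonincreasing in $q$. A nonnegative function $w$ of intervals is \emph{superadditive} if $w([s,u])+w([u,t])\le w([s,t])$. Since $J\mapsto[A]_{q;J}^q$ is superadditive, H\"older's inequality shows that
\begin{equation}\label{holder}
J\mapsto\big([A]_{a;J}[B]_{b;J}\big)^c\ \text{ is superadditive whenever }\ 0<\tfrac1c\le\tfrac1a+\tfrac1b .
\end{equation}

\begin{lemma}[Young \cite{Y}]\label{young}
Let $\theta>1$, let $w$ be superadditive, and suppose that $|\delta\Xi_{s,u,t}|\le w([s,t])^\theta$ for all $s\le u\le t$. Then $|\Xi(\pi)-\Xi_{s,t}|\lesssim_\theta w([s,t])^\theta$ for every partition $\pi$ of $[s,t]$.
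\end{lemma}

\begin{proof}
If $\pi$ has $n+1\ge2$ intervals, two adjacent ones have a union $J$ with $w(J)\le\frac2n w([s,t])$. Merging them changes the sum by at most $w(J)^\theta$. Repeat until one interval is left, and use $\sum_n n^{-\theta}<\infty$.
\end{proof}

A \emph{two-step $p$-rough path} over $\R^e$ is a continuous pair $\bX=(X,\XX)$ that satisfies Chen's relation $\delta\XX_{s,u,t}=\delta X_{s,u}\otimes\delta X_{u,t}$ and has $|\bX|<\infty$, where
\[
|\bX|_J:=[\delta X]_{p;J}+[\XX]_{p/2;J}.
\]
We use the same notation for differences, so $|\Delta\bX|$ is the rough path distance. It is standard that the superadditive function $w_{\bX}(s,t):=[\delta X]^p_{p;[s,t]}+[\XX]^{p/2}_{p/2;[s,t]}$ is continuous (cf.\ \cite[Proposition 5.8]{FV}). In particular, $|\bX|_J\to0$ uniformly as the length of $J$ tends to zero. Let $\pi_n$ divide $[0,T]$ into $2^n$ intervals on which $t\mapsto t+w_{\bX}(0,t)$ has equal increments. These partitions are nested, and
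\begin{equation}\label{dyadic}
|\bX|_J\lesssim_{T,M}2^{-n/p}\quad\text{for } J\in\pi_n,\ \text{ provided }|\bX|\le M.
\end{equation}

\subsection{Processes}

Let $W$ be a $d$-dimensional Brownian motion, $(\cF_t)$ its augmented filtration, and $\E_t:=\E[\,\cdot\mid\cF_t]$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\LL(J)$ for the progressively measurable processes with $\|F\|^2_{\LL(J)}:=\E\int_J|F_r|^2dr<\infty$. Modifications are identified, and adapted $L^2$-continuous processes are taken in a progressively measurable version. A two-parameter process $A$ is adapted if $A_{s,t}$ is $\cF_t$-measurable, and $\E_\cdot A$ denotes $(s,t)\mapsto\E_sA_{s,t}$.

For random $A$, the variation $[A]_{q;J}$ is computed with $\|A_{u,v}\|_2$ in place of $|A_{u,v}|$. For a process $Y$ we set
\[
\|Y\|_{V^q;J}:=\sup_{t\in J}\|Y_t\|_2+[\delta Y]_{q;J}.
\]
A superscript $\infty$ on a norm means that $\|\cdot\|_2$ is replaced by $\|\cdot\|_\infty$. For $m\in\{2,\infty\}$, the space $V^qL^m$ consists of the adapted processes that are continuous as maps into $L^m(\Omega)$ and have finite corresponding norm. For a square-integrable martingale $N$ and $F\in\LL$, orthogonality of increments and the Cauchy--Schwarz inequality give
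\begin{equation}\label{elem}
[\delta N]_{2;[s,t]}=\|\delta N_{s,t}\|_2,\qquad \Big[\delta\int_0^\cdot F_r\,dr\Big]_{1;J}\le T^{1/2}\|F\|_{\LL(J)}.
\end{equation}

\section{Integration and composition}\label{S3}

\subsection{Stochastic controlled rough paths}

Let $q,q'\in[p,\infty)$, and define $q''$ by $\frac1{q''}=\frac1q+\frac1{q'}$.

\begin{definition}[{\cite[Definition 4.1]{LT}}]\label{scrp}
For $m\in\{2,\infty\}$, the space $\bD_X^{q,q'}L^m$ consists of the pairs $(Y,Y')\in V^qL^m\times V^{q'}L^m$ such that $\sR^Y:=\E_\cdot R^Y$ has finite $q''$-variation in $L^m$, where
\[
R^Y_{s,t}:=\delta Y_{s,t}-Y'_s\,\delta X_{s,t}.
\]
We abbreviate $\bD_X:=\bD_X^{p,p}L^2$.
\end{definition}

In \cite{LT}, $\sR^Y$ is also required to be continuous in $L^m$. For $m=2$ this is automatic in a Brownian filtration, and for $m=\infty$ we shall not need it.

We identify a pair $(Y,Y')$ with the triple $\bY=(Y,Y',\sR^Y)$. Triples can be subtracted even when they are controlled by different paths. For any triple $\bY=(Y,Y',\sR)$, put
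\[
\alpha_J(\bY):=\|Y\|_{V^p;J}+[\sR]_{p/2;J},\qquad \beta_J(\bY):=\|Y'\|_{V^p;J},\qquad \|\bY\|_J:=\alpha_J(\bY)+\beta_J(\bY).
\]
By lower semicontinuity of the variation, $(\bD_X,\|\cdot\|)$ is a Banach space. For $\bY\in\bD_X$ and $\bar\bY\in\bD_{\bar X}$, the quantity $\|\Delta\bY\|$ is equivalent to the distance used in \cite{LT}. It can be recovered from subintervals.

\begin{lemma}\label{glue}
Let $J_1,\dots,J_N$ form a partition of $[0,T]$, and let $|\bX|\le M$. For $\bY\in\bD_X$ and $\bar\bY\in\bD_{\bar X}$,
\[
\|\Delta\bY\|\lesssim_{N,M}\sum_{i=1}^N\|\Delta\bY\|_{J_i}+\beta(\bar\bY)\,|\Delta\bX| .
\]
\end{lemma}

\begin{proof}
Since $\delta R^Y_{s,u,t}=\delta Y'_{s,u}\delta X_{u,t}$, we have
\[
\|\Delta\sR^Y_{s,t}\|_2\le\|\Delta\sR^Y_{s,u}\|_2+\|\Delta\sR^Y_{u,t}\|_2+2M\max_i\beta_{J_i}(\Delta\bY)+\beta(\bar\bY)|\Delta\bX|.
\]
Given any partition, insert the endpoints of the $J_i$ one at a time. At each of the at most $N-1$ insertions, use this inequality for $\Delta\sR^Y$, and the triangle inequality for $\delta\Delta Y$ and $\delta\Delta Y'$. Every interval of the resulting partition lies in some $J_i$.
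\end{proof}

\subsection{Rough stochastic integrals by duality}

Define the \emph{weak variation} of a square-integrable two-parameter process $A$ by
\[
\wv{A}_{a;J}:=\sup\big\{[\E(\eta A)]_{a;J}:\ \eta\text{ real-valued},\ \|\eta\|_2\le1\big\}.
\]
Clearly $\wv A_{a;J}\le[A]_{a;J}$. The next two lemmas show that the conditionally centered part of $A$ gains $\frac12$ in the reciprocal exponent, and that weak variation suffices for Young's inequality.

\begin{lemma}\label{gain}
If $A$ is adapted and $\frac1a\le\frac12+\frac1q$, then $\wv A_{a;J}\le[\E_\cdot A]_{a;J}+[A-\E_\cdot A]_{q;J}$.
\end{lemma}

\begin{proof}
Let $\|\eta\|_2\le1$ and $\eta_t:=\E_t\eta$. The variable $A_{s,t}-\E_sA_{s,t}$ is $\cF_t$-measurable and orthogonal to $L^2(\cF_s)$. Hence
\[
\E[\eta A_{s,t}]=\E[\eta\,\E_sA_{s,t}]+\E\big[\delta\eta_{s,t}\,(A_{s,t}-\E_sA_{s,t})\big],
\]
and so $|\E[\eta A_{s,t}]|\le\|\E_sA_{s,t}\|_2+\|\delta\eta_{s,t}\|_2\|A_{s,t}-\E_sA_{s,t}\|_2$. By \eqref{elem}, $[\delta\eta]_{2;J}\le1$. Now apply \eqref{holder}.
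\end{proof}

\begin{lemma}\label{weak}
Let $\Xi$ be a square-integrable two-parameter process with $\delta\Xi_{s,u,t}=\sum_{i=1}^nA^i_{s,u}B^i_{u,t}$, where the $B^i$ are deterministic. Suppose that $\frac1{a_i}+\frac1{b_i}\ge\theta>1$ and that
\[
\Lambda_J:=\sum_{i=1}^n\wv{A^i}_{a_i;J}[B^i]_{b_i;J}<\infty .
\]
If $\pi'$ refines a partition $\pi$ of $J$, then
\[
\|\Xi(\pi')-\Xi(\pi)\|_2\lesssim_{n,\theta}\Lambda_J^{1/\theta}\max_{J'\in\pi}\Lambda_{J'}^{1-1/\theta}.
\]
\end{lemma}

\begin{proof}
Fix $\eta$ with $\|\eta\|_2\le1$. By \eqref{holder},
\[
w(J'):=\sum_{i=1}^n\big([\E(\eta A^i)]_{a_i;J'}[B^i]_{b_i;J'}\big)^{1/\theta}
\]
is superadditive. Moreover $w(J')\le n\Lambda_{J'}^{1/\theta}$ and $|\E[\eta\,\delta\Xi_{s,u,t}]|\le w([s,t])^\theta$. Lemma \ref{young}, applied to $\E(\eta\Xi)$ on each interval of $\pi$, gives
\[
\big|\E\big[\eta\,(\Xi(\pi')-\Xi(\pi))\big]\big|\lesssim_\theta\sum_{J'\in\pi}w(J')^\theta\le w(J)\max_{J'\in\pi}w(J')^{\theta-1}.
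\]
Take the supremum over $\eta$ in each coordinate.
\end{proof}

For the rest of this subsection, assume that $\theta:=\frac1p+\frac1q+\frac1{q'}>1$, and put $\frac1\sigma:=\frac1p+\frac1q$. Since $p,q'\ge2$, we have $q''<2$ and $\sigma<2$. For any triple $\bU=(U,U',\sR)$ and any pair $\bX=(X,\XX)$, let
\[
\Gamma_J(\bU,\bX):=\big([\sR]_{q'';J}+[\delta U]_{q;J}\big)[\delta X]_{p;J}+\|U'\|_{V^{q'};J}[\XX]_{p/2;J}.
\]
By \eqref{holder} and Minkowski's inequality, every partition $\pi$ of $J$ satisfies
\begin{equation}\label{gsum}
\sum_{J'\in\pi}\Gamma_{J'}(\bU,\bX)^\sigma\le\Gamma_J(\bU,\bX)^\sigma .
\end{equation}

\begin{theorem}\label{rsi}
Let $\bX$ be a two-step $p$-rough path, let $\bU\in\bD_X^{q,q'}L^2$ take values in $\R^{k\times e}$, and set $\Xi_{s,t}:=U_s\delta X_{s,t}+U'_s\XX_{s,t}$.
\begin{enumerate}[(i)]
\item There is a process $I=:\int_0^\cdot U\,d\bX$ in $V^pL^2$ with $I_0=0$ such that $\Xi(\pi)\to\delta I_{s,t}$ in $L^2$ as the mesh of the partition $\pi$ of $[s,t]$ tends to zero. Its remainder $R^I_{s,t}:=\delta I_{s,t}-U_s\delta X_{s,t}$ satisfies
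\begin{equation}\label{local}
\|R^I_{s,t}\|_2\lesssim\Gamma_{[s,t]}(\bU,\bX).
\end{equation}
\item If $\bU\in\bD_X$ and $\bar\bU\in\bD_{\bar X}$, then
\begin{equation}\label{intest}
[\delta\Delta I]_{p;J}+[\Delta R^I]_{p/2;J}\lesssim\|\Delta\bU\|_J|\bX|_J+\|\bar\bU\|_J|\Delta\bX|_J .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Chen's relation gives
\begin{equation}\label{dxi}
\delta\Xi_{s,u,t}=-R^U_{s,u}\delta X_{u,t}-\delta U'_{s,u}\XX_{u,t}.
\end{equation}
Since $R^U-\E_\cdot R^U=\delta U-\E_\cdot\delta U$, Lemma \ref{gain} yields
\begin{equation}\label{wr}
\wv{R^U}_{q'';J}\le[\sR^U]_{q'';J}+[\delta U]_{q;J}.
\end{equation}
Thus Lemma \ref{weak} applies with the exponent pairs $(q'',p)$ and $(q',\frac p2)$, and $\Lambda_J\le\Gamma_J(\bU,\bX)$. The latter is at most $C|\bX|_J$, with $C$ depending on $\bU$. Comparing two partitions with their common refinement, we see that the Riemann sums are Cauchy in $L^2$. Their limits are additive and adapted, which defines $I$.

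Now let $(\bar\bU,\bar\bX)$ be a second pair of the same kind. By \eqref{dxi},
\[
-\delta\Delta\Xi_{s,u,t}=\Delta R^U_{s,u}\delta X_{u,t}+\delta\Delta U'_{s,u}\XX_{u,t}+R^{\bar U}_{s,u}\delta\Delta X_{u,t}+\delta\bar U'_{s,u}\Delta\XX_{u,t},
\]
and \eqref{wr} holds for differences by the same proof. Apply Lemma \ref{weak} to $\Delta\Xi$ with the trivial partition $\pi$ of $[s,t]$, and let the mesh of $\pi'$ tend to zero. Since $\Delta R^I_{s,t}=(\delta\Delta I_{s,t}-\Delta\Xi_{s,t})+\Delta U'_s\XX_{s,t}+\bar U'_s\Delta\XX_{s,t}$, we obtain
\begin{equation}\label{dlocal}
\|\Delta R^I_{s,t}\|_2\lesssim\Gamma_{[s,t]}(\Delta\bU,\bX)+\Gamma_{[s,t]}(\bar\bU,\Delta\bX).
\end{equation}
The case $\bar\bU=0$ is \eqref{local}. It implies $\|\delta I_{s,t}\|_2\le C|\bX|_{[s,t]}$, and hence $I\in V^pL^2$.

If $q=q'=p$, then $\sigma=\frac p2$ and $\Gamma_J(\bU,\bX)\le\|\bU\|_J|\bX|_J$. So \eqref{dlocal} and \eqref{gsum} bound the second term of \eqref{intest}. For the first, use $\delta\Delta I_{s,t}=\Delta U_s\delta X_{s,t}+\bar U_s\delta\Delta X_{s,t}+\Delta R^I_{s,t}$.
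\end{proof}

The next lemma is the usual chaining argument. Its only role is to make \eqref{rbsde} hold almost surely for all $t$ at once.

\begin{lemma}\label{paths}
The process $I$ has a continuous modification.
\end{lemma}

\begin{proof}
Write $\Gamma_J:=\Gamma_J(\bU,\bX)$. For $[u,v]\in\pi_n$ and $t\in[u,v)$ put $I^n_t:=I_u+U_u\delta X_{u,t}$, and let $I^n_T:=I_T$. By \eqref{local}, $I^n_t\to I_t$ in $L^2$. The jump of $I^n$ at $v$ is $R^I_{u,v}$. If $m$ is the point of $\pi_{n+1}$ inside $(u,v)$, then $I^{n+1}_t-I^n_t$ vanishes on $[u,m)$ and equals $R^I_{u,m}+\delta U_{u,m}\delta X_{m,t}$ on $[m,v)$. By \eqref{local}, \eqref{gsum} and \eqref{dyadic},
\[
\E\sup_t|I^{n+1}_t-I^n_t|^2+\E\max_{[u,v]\in\pi_n}|R^I_{u,v}|^2\lesssim\sum_{J\in\pi_n}\Gamma_J^2\le\Gamma_{[0,T]}^\sigma\max_{J\in\pi_n}\Gamma_J^{2-\sigma}\le C2^{-n(2-\sigma)/p}.
\]
Almost surely, therefore, $I^n$ converges uniformly and its largest jump tends to zero.
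\end{proof}

\begin{remark}
The integral of \cite[Theorem 4.10]{LT} is a continuous process obtained from the same Riemann sums, so it coincides with $I$. The sums are shown there to converge uniformly in time. Theorem \ref{main} does not involve that refinement, and we do not reprove it.
\end{remark}

\subsection{Products}

For arbitrary triples $\bG=(G,G',\sR^G)$ and $\bQ=(Q,Q',\sR^Q)$, with $G$ acting linearly on the values of $Q$, define
\[
\bG\bQ:=\Big(GQ,\ \ GQ'+G'Q,\ \ (s,t)\mapsto G_s\sR^Q_{s,t}+\sR^G_{s,t}Q_s+\E_s[\delta G_{s,t}\delta Q_{s,t}]\Big).
\]
This operation is bilinear and does not involve $X$, so it needs no separate stability estimate.

\begin{proposition}\label{prod}
We have
\[
\|GQ\|_{V^p;J}\lesssim\|G\|^\infty_{V^p}\|Q\|_{V^p;J},\qquad\|\bG\bQ\|_J\lesssim\|\bG\|^\infty\|\bQ\|_J .
\]
If $\bG\in\bD_X^{p,p}L^\infty$ and $\bQ\in\bD_X$, then $\bG\bQ\in\bD_X$.
\end{proposition}

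\begin{proof}
The first bound follows from $\delta(GQ)_{s,t}=G_s\delta Q_{s,t}+\delta G_{s,t}Q_t$, and it applies also to $GQ'$ and $G'Q$. In the third component of $\bG\bQ$, the first two terms are bounded directly. By \eqref{holder}, the last has $\frac p2$-variation at most $[\delta G]^\infty_{p}[\delta Q]_{p;J}$. The final assertion follows on applying $\E_s$ to
\[
\delta(GQ)_{s,t}-(GQ'+G'Q)_s\delta X_{s,t}=G_sR^Q_{s,t}+R^G_{s,t}Q_s+\delta G_{s,t}\delta Q_{s,t}.\qedhere
\]
\end{proof}

\section{BSDEs with a linear rough drift}\label{S4}

We turn to \eqref{rbsde}, where $Y$ takes values in $\R^k$ and $Z$ in $\R^{k\times d}$. Fix $L\ge0$. By \emph{data} we mean a collection $(\xi,f,\bG,\bH,\bX)$ with the following properties.

\begin{assumption}\label{assu}
~
\begin{enumerate}[(i)]
\item $\xi\in L^2(\Omega,\cF_T;\R^k)$, and $\bX$ is a two-step $p$-rough path over $\R^e$;
\item $f$ is progressively measurable, $f(0,0)\in\LL$, and $|f_t(y,z)-f_t(\bar y,\bar z)|\le L(|y-\bar y|+|z-\bar z|)$;
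\item $\bG\in\bD_X^{p,p}L^\infty$ takes values in $\mathcal L(\R^k,\R^{k\times e})$, and $\bH\in\bD_X$ takes values in $\R^{k\times e}$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{sol}
A pair $(Y,Z)\in\LL\times\LL$ is a solution to \eqref{rbsde} if
\begin{equation}\label{integrand}
U:=GY+H,\qquad U':=-GU+G'Y+H'
\end{equation}
define an element of $\bD_X^{q,q'}L^2$ for some $q,q'\in[p,\infty)$ with $\frac1p+\frac1q+\frac1{q'}>1$, and \eqref{rbsde} holds for every $t$ with the integral of Theorem \ref{rsi}.
\end{definition}

\begin{remark}\label{sign}
In the arXiv version of \cite[Definition 5.1]{LT}, the term $-GU$ is printed with a plus sign. The minus sign is forced, because \eqref{rbsde} gives $Y$ the derivative $-U$; it is also the sign used in \cite{FSZZ}. To see that it matters, take $k=e=1$, $\xi=G=1$ and $f=G'=H=H'=0$. With the plus sign, the definition and the equation would show that $\E_s\delta Y_{s,t}-Y_s\delta X_{s,t}$ and $\E_s\delta Y_{s,t}+Y_s\delta X_{s,t}$ both have finite variation of order $q''\vee\sigma<2$. Since $Y_T=1$, so would $X$ near $T$, which fails for a typical Brownian path. Accordingly, the pair $(Y,GY+H)$ in the estimates of \cite{LT} is to be read as $(Y,-GY-H)$.
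\end{remark}

\subsection{Existence and uniqueness}

We first regard the rough integral as a given forcing term.

\begin{lemma}\label{forced}
Let $I,U\in V^pL^2$, and suppose that $R^I_{s,t}:=\delta I_{s,t}-U_s\delta X_{s,t}$ has finite $\frac p2$-variation. Then
\begin{equation}\label{fbsde}
Y_t=\xi+\int_t^Tf_r(Y_r,Z_r)\,dr+\delta I_{t,T}-\int_t^TZ_r\,dW_r
\end{equation}
has a unique solution in $\LL\times\LL$, and $\bY:=(Y,-U)$ belongs to $\bD_X$. For two such equations and $J=[a,b]$,
\begin{equation}\label{fest}
\alpha_J(\Delta\bY)+\|\Delta Z\|_{\LL(J)}\lesssim_{T,L}\|\Delta Y_b\|_2+\|(\Delta f)(\bar Y,\bar Z)\|_{\LL}+[\delta\Delta I]_{p;J}+[\Delta R^I]_{p/2;J}.
\end{equation}
\end{lemma}

\begin{proof}
On $J$, equation \eqref{fbsde} says that $(Y+\delta I_{a,\cdot},Z)$ solves the classical BSDE with terminal value $Y_b+\delta I_{a,b}$ and generator $f_t(y-\delta I_{a,t},z)$. For $J=[0,T]$, Theorem \ref{PP} gives existence and uniqueness. For general $J$, the two generators differ along the barred solution by at most $L|\delta\Delta I_{a,t}|+|(\Delta f)_t(\bar Y_t,\bar Z_t)|$. The same theorem therefore bounds $\|\Delta Y\|_{\LL(J)}+\|\Delta Z\|_{\LL(J)}$ by a multiple of the right side of \eqref{fest}. By the Lipschitz property, this bound also holds for $\|\Delta F\|_{\LL(J)}$, where $F:=f(Y,Z)$ and $\bar F:=\bar f(\bar Y,\bar Z)$. Finally,
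\begin{equation}\label{incr}
\delta Y_{s,t}=-\int_s^tF_r\,dr-\delta I_{s,t}+\int_s^tZ_r\,dW_r,\qquad
\sR^Y_{s,t}=-\E_s\Big[\int_s^tF_r\,dr+R^I_{s,t}\Big].
\end{equation}
By \eqref{elem}, these identities show that $\bY\in\bD_X$. Subtracting their barred versions gives \eqref{fest}.
\end{proof}

For $\bQ\in\bD_X$, put $\bU:=\bG\bQ+\bH$ and $I:=\int_0^\cdot U\,d\bX$, and let $(Y,Z)$ solve \eqref{fbsde}. By Proposition \ref{prod}, Theorem \ref{rsi} and Lemma \ref{forced}, this defines a map
\[
\Phi:\bD_X\to\bD_X,\qquad\Phi(\bQ):=\bY=(Y,-U).
\]

\begin{proposition}\label{fix}
The solutions to \eqref{rbsde} are exactly the pairs $(Y,Z)$ produced by the fixed points of $\Phi$.
\end{proposition}

\begin{proof}
At a fixed point, $Q=Y$ and $Q'=-U$. Hence $\bU$ is given by \eqref{integrand}, and $(Y,Z)$ is a solution with $q=q'=p$.

Conversely, let $(Y,Z)$ be a solution with exponents $q,q'$, and let $I$ be the integral of \eqref{integrand}. Since $I\in V^pL^2$, the first identity in \eqref{incr} gives $Y\in V^pL^2$, and so $U=GY+H\in V^pL^2$. In \eqref{local} we may now bound both $[\delta U]_q$ and $[\sR^U]_{q''}$ using that $[\delta U]_q\le[\delta U]_p<\infty$ and $q''<2\le p$. Then \eqref{holder} gives $[R^I]_{p/2}<\infty$. By Lemma \ref{forced}, $\bY:=(Y,-U)\in\bD_X$. The first two components of $\bG\bY+\bH$ are those in \eqref{integrand}, so $\bY$ is a fixed point that produces $(Y,Z)$.
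\end{proof}

The following inequality compares the maps $\Phi$ and $\bar\Phi$ of two sets of data.

\begin{proposition}\label{key}
Let the data satisfy $|\bX|+\|\bG\|^\infty\le M$. There are $K\ge1$, $N$ and $C$, depending only on $T,L,M,p$ and the dimensions, and a partition of $[0,T]$ into consecutive intervals $J_1,\dots,J_N$, with the following property. Put
\[
\nu_i:=\alpha_{J_i}+\frac1{4K}\beta_{J_i},\qquad\tn{\cdot}:=\sum_{i=1}^N(4K)^i\nu_i(\cdot).
\]
For any second set of data and any $\bQ\in\bD_X$ and $\bar\bQ\in\bD_{\bar X}$, the outputs $\bY=\Phi(\bQ)$ and $\bar\bY=\bar\Phi(\bar\bQ)$ satisfy
\begin{equation}\label{one}
\tfrac34\tn{\Delta\bY}+\|\Delta Z\|_{\LL}\le\tfrac12\tn{\Delta\bQ}+C\cE,
\end{equation}
where
\[
\cE:=\|\Delta\xi\|_2+\|(\Delta f)(\bar Y,\bar Z)\|_{\LL}+\|\Delta\bH\|+\|\Delta\bG\|^\infty\|\bar\bQ\|+|\Delta\bX|\,\|\bar\bU\|.
\]
\end{proposition}

\begin{proof}
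By bilinearity, $\Delta\bU=\bG\,\Delta\bQ+(\Delta\bG)\bar\bQ+\Delta\bH$. Proposition \ref{prod}, \eqref{intest} and \eqref{fest} therefore provide $K\ge1$ such that, for every $J=[a,b]$,
\begin{align*}
\beta_J(\Delta\bY)=\|\Delta U\|_{V^p;J}&\le K\big(\alpha_J(\Delta\bQ)+\cE\big),\\
\alpha_J(\Delta\bY)+\|\Delta Z\|_{\LL(J)}&\le K\big(\|\Delta Y_b\|_2+|\bX|_J\|\Delta\bQ\|_J+\cE\big).
\end{align*}
Use \eqref{dyadic} to choose intervals $J_i=[t_{i-1},t_i]$ with $|\bX|_{J_i}\le1/(8K^2)$. Divide the first inequality by $4K$ and add it to the second. Since $\frac14\alpha_{J_i}+\frac1{8K}(\alpha_{J_i}+\beta_{J_i})\le\frac12\nu_i$, we get
\[
\nu_i(\Delta\bY)+\|\Delta Z\|_{\LL(J_i)}\le\tfrac12\nu_i(\Delta\bQ)+K\|\Delta Y_{t_i}\|_2+2K\cE .
\]
Here $\|\Delta Y_{t_i}\|_2\le\nu_{i+1}(\Delta\bY)$ for $i<N$, and $\|\Delta Y_{t_N}\|_2\le\cE$. Multiply by $(4K)^i$ and sum over $i$. The terms $K\|\Delta Y_{t_i}\|_2$ with $i<N$ contribute at most $\frac14\tn{\Delta\bY}$, and \eqref{one} follows.
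\end{proof}

\begin{theorem}\label{eu}
Under Assumption \ref{assu}, equation \eqref{rbsde} has exactly one solution $(Y,Z)$. The pair $\bY:=(Y,-GY-H)$ belongs to $\bD_X$. If $|\bX|+\|\bG\|^\infty\le M$, then
\[
\|\bY\|+\|Z\|_{\LL}\lesssim_{T,L,M}\|\xi\|_2+\|f(0,0)\|_{\LL}+\|\bH\|.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{glue}, $\tn\cdot$ is an equivalent norm on $\bD_X$. When the two sets of data coincide, $\cE=0$, and \eqref{one} says that $\Phi$ contracts this norm by the factor $\frac23$. Banach's fixed-point theorem and Proposition \ref{fix} give existence and uniqueness. For the bound, apply \eqref{one} with $\bQ=\bY$, the second data $(0,0,\bG,0,\bX)$ and $\bar\bQ=0$. Then $\bar\bU$, $\bar\bY$ and $\bar Z$ vanish, and $\cE=\|\xi\|_2+\|f(0,0)\|_{\LL}+\|\bH\|$.
\end{proof}

\subsection{Continuity of the solution map}

As in \cite[Theorem 5.8]{LT}, the generators below share the Lipschitz constant $L$.

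\begin{theorem}\label{cont}
Let $(\xi,f,\bG,\bH,\bX)$ and $(\xi^n,f^n,\bG^n,\bH^n,\bX^n)$, $n\ge1$, satisfy Assumption \ref{assu}, and let $(\bY,Z)$ and $(\bY^n,Z^n)$ be as in Theorem \ref{eu}. Suppose that
\[
\|\xi^n-\xi\|_2+\|(f^n-f)(0,0)\|_{\LL}+\|\bG^n-\bG\|^\infty+\|\bH^n-\bH\|+|\bX^n-\bX|\to0,
\]
and that $f^n(y,z)\to f(y,z)$ in $d\mathbb P\times dt$-measure for every $(y,z)$. Then
\[
\|\bY^n-\bY\|+\|Z^n-Z\|_{\LL}\to0 .
\]
\end{theorem}

\begin{proof}
Choose $M$ with $|\bX^n|+\|\bG^n\|^\infty\le M$ for all $n$, and put $\bU:=\bG\bY+\bH$. Apply \eqref{one} to the two fixed points, with the $n$th data first and the limiting data second. Since $\beta(\bY)\le\|\bU\|$, Lemma \ref{glue} turns the result into
\begin{align*}
\|\bY^n-\bY\|+\|Z^n-Z\|_{\LL}\lesssim_{T,L,M}{}&\|\xi^n-\xi\|_2+\|(f^n-f)(Y,Z)\|_{\LL}+\|\bH^n-\bH\|\\
&+\|\bG^n-\bG\|^\infty\|\bY\|+|\bX^n-\bX|\,\|\bU\|.
\end{align*}
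Only the second term on the right needs an argument. The functions $g^n:=f^n-f-(f^n-f)(0,0)$ are $2L$-Lipschitz in $(y,z)$ and vanish at $(0,0)$. By bounded convergence, $g^n(y,z)\to0$ in $\LL$ for each fixed $(y,z)$, and hence along each process that takes finitely many values. Such processes are dense in $\LL$, so the uniform Lipschitz bound gives $g^n(Y,Z)\to0$ in $\LL$. Since $(f^n-f)(0,0)\to0$ in $\LL$, the proof is complete.
\end{proof}

\appendix
\section{A classical result on BSDEs}\label{SA}

Existence and uniqueness in the following theorem are due to Pardoux and Peng \cite{PP}. For this formulation and the estimate, see \cite[Theorem 2.1 and Proposition 2.1]{EPQ}.

\begin{theorem}\label{PP}
Let $J=[a,b]\subset[0,T]$ and $\xi\in L^2(\Omega,\cF_b;\R^k)$. Let $f$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $f(0,0)\in\LL(J)$. Then
\[
Y_t=\xi+\int_t^bf_r(Y_r,Z_r)\,dr-\int_t^bZ_r\,dW_r,\quad t\in J,
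\]
has a unique solution in $\LL(J)\times\LL(J)$. If $(\bar Y,\bar Z)$ is the solution for a second such pair $(\bar\xi,\bar f)$, then
\[
\|\Delta Y\|_{\LL(J)}+\|\Delta Z\|_{\LL(J)}\lesssim_{T,L}\|\Delta\xi\|_2+\|(\Delta f)(\bar Y,\bar Z)\|_{\LL(J)}.
\]
\end{theorem}

\end{document}
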